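\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Maximal Operators of Convex Bodies on BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the norm on $BMO(\rn)$ of the centered maximal operator of every symmetric convex body. With oscillation measured on Euclidean balls, it is of order $\log(1+n+\log\kappa)$, where $\kappa$ is the eccentricity of the body. Thus the dimension-free $L^p$ bounds of Stein and Bourgain have no analogue on $BMO$, and for averages over balls or cubes the exact growth is $\log n$. We also show that a moderated strong maximal operator is bounded on $BMO(\R^2)$ exactly when its moderating function grows at least like $\log\log t$.
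\end{abstract}
\maketitle

\section{Introduction}

For a set $E\subset\rn$ of positive finite measure and a function $f$ integrable on it, write
\[
f_E:=\fint_E f,\qquad O(f,E):=\fint_E|f-f_E|.
\]
The space $BMO(\rn)$ of John and Nirenberg \cite{JN} consists of the locally integrable functions for which
\[
\|f\|_*:=\sup_B O(f,B)
\]
is finite, where $B$ runs over the Euclidean balls. Cubes give the same space, but the two seminorms are equivalent only with constants depending on $n$, so we fix this one.

Let $K\subset\rn$ be a convex body containing the origin, and put
\[
M_Kf(x):=\sup_{r>0}\fint_{x+rK}|f|.
\]
When $K$ is symmetric, that is $K=-K$, this is the centered Hardy--Littlewood maximal operator of $K$. Bennett, DeVore and Sharpley \cite{BDS} proved that the uncentered maximal function of a $BMO$ function is either identically infinite or again in $BMO$. Their argument adapts to $M_K$, and \cite{Kar} treats more general operators. We write $\|M_K\|$ for the least constant such that
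\[
\|M_Kf\|_*\le\|M_K\|\,\|f\|_*
\]
whenever $f\in BMO(\rn)$ and $M_Kf\not\equiv\infty$. The purpose of this paper is to find the size of this constant.

On $L^p$ the corresponding problem has a long history. Stein showed that for the Euclidean ball the norm is bounded independently of $n$ when $p>1$, see \cite{SS}. Bourgain \cite{Bo1,Bo2} and Carbery \cite{Car} proved this for all symmetric convex bodies when $p>3/2$, and Bourgain \cite{Bo3} proved it for cubes when $p>1$. At $p=1$, Aldaz \cite{Al} showed that the weak type constant for cubes tends to infinity. The dependence on $n$ of other basic inequalities for $BMO$ is studied in \cite{Wik,CSS,SZ,BDG}. Since $M_K$ has norm one on $L^\infty$, it is natural to ask:

\begin{question}
Is $\|M_K\|$ bounded independently of $n$ when $K$ is the Euclidean ball, the cube, or some other well-chosen body? If not, how fast does it grow?
\end{question}

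The shape of $K$ matters even in the plane. Shaabani \cite{Sh} proved that the directional and strong maximal operators are unbounded on $BMO$, and the first of these is a limit of operators $M_K$ with thinner and thinner $K$. For a symmetric body, let the eccentricity $\kappa(K)\ge1$ be the ratio of its circumradius to its inradius.

\begin{question}
How does $\|M_K\|$ depend on the shape of $K$?
\end{question}

Our main result, Theorem \ref{main}, answers both questions. For every $n\ge1$ and every symmetric convex body $K\subset\rn$,
\begin{equation}\label{answer}
\|M_K\|\approx\log\big(1+n+\log\kappa(K)\big),
\end{equation}
with absolute constants. In particular the order is $\log n$ for the unit balls of all the spaces $\ell^q_n$, $1\le q\le\infty$. The growth with $n$ cannot be removed by measuring oscillation on other convex shapes (Theorem \ref{dimension}).

The reason for this growth is a drift. In high dimensions, averaging over $x+rK$ increases a suitable quadratic form by $r^2$ and spreads its values by much less. On functions of this form, $M_K$ therefore behaves like a one-sided supremum, which destroys the symmetry of a logarithmic singularity. For the upper bound, we show in Section 3 that on a given ball only polynomially many radii matter. We then use a John--Nirenberg inequality, proved in Section 2, whose exponent does not depend on $n$.

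Following \cite{Sh}, Dafni and Moonens \cite{DM} considered operators lying between the Hardy--Littlewood and the strong maximal operator. Given a nondecreasing $\varphi:[1,\infty)\to[1,\infty)$ with $\varphi(1)=1$, they define
\[
M_\varphi f(x):=\sup_{R\ni x}\frac1{\varphi(\sigma(R))}\fint_R|f|,\qquad x\in\R^2.
\]
Here $R$ is a rectangle with sides parallel to the axes, and $\sigma(R)$ is the ratio of its longer side to its shorter one. They prove that $M_\varphi$ is bounded on $BMO(\R^2)$, and even maps it into $BLO$, when $\varphi(t)\gtrsim1+\log t$. They also prove that it is unbounded when $\varphi(t)=o(\log\log t)$.

\begin{question}
For which $\varphi$ is $M_\varphi$ bounded on $BMO(\R^2)$?
\end{question}

In Section 5 we show that this happens exactly when $\liminf_{t\to\infty}\varphi(t)/\log\log t>0$.

Throughout, $c$ and $C$ are positive absolute constants which may change from line to line. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ are also absolute, except that in the last theorem they may depend on $\varphi$.

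\section{The John--Nirenberg inequality on balls in high dimensions}

The upper bound in \eqref{answer} rests on the following estimate.

\begin{theorem}\label{jn}
If $\|f\|_*\le1$, then for every Euclidean ball $B\subset\rn$,
\[
\fint_Be^{c|f-f_B|}\le Cn.
\]
\end{theorem}

Slavin and Zatitskii \cite{SZ} obtained a John--Nirenberg inequality on balls with exponent of order $n^{-1/2}$ by passing through the heat semigroup. We take the same route, but move the loss out of the exponent. Write $\gamma(f)=\int f\,d\gamma$ and
\[
G:=\sup_\gamma\int|f-\gamma(f)|\,d\gamma,
\]
where $\gamma$ runs over the Gaussian measures with arbitrary mean and covariance $tI$, $t>0$. Comparing the averages of $f$ over concentric balls gives $G\le C(n)\|f\|_*$, so $G$ is finite. The first lemma is the John--Nirenberg inequality for continuous martingales, see \cite{Kaz}.

\begin{lemma}\label{heat}
For every such $\gamma$ and every integer $k\ge1$, we have $\gamma\{|f-\gamma(f)|>2kG\}\le2^{-k}$.
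\end{lemma}

\begin{proof}
We may assume $G>0$. Let $\gamma$ be the law of $x+W_t$, where $W$ is Brownian motion, and consider the continuous martingale $X_s=\E[f(x+W_t)\mid\mathcal F_s]$, $0\le s\le t$. By the strong Markov property, $\E[|X_t-X_\tau|\mid\mathcal F_\tau]\le G$ for every stopping time $\tau\le t$.

Put $\tau_0=0$. Let $\tau_{k+1}$ be the first $s\in[\tau_k,t]$ with $|X_s-X_{\tau_k}|=2G$, or $\infty$ if there is none. Doob's inequality gives $\mathbb P(\tau_{k+1}<\infty)\le\frac12\mathbb P(\tau_k<\infty)$. Finally, $|X_t-X_0|\le2kG$ when $\tau_k=\infty$.
\end{proof}

\begin{lemma}\label{compare}
If $\|f\|_*\le1$, then $G\lesssim1$.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be independent and uniformly distributed in the ball $B_0$ of radius $\sqrt{n/2}$ centered at the origin, and let $\nu$ be the law of $Y+Y'$. The function $g(y)=f_{y+B_0}$ is an average of translates of $f$, so $\|g\|_*\le1$. Hence
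\begin{equation}\label{nuosc}
\int|f-\nu(f)|\,d\nu\le\E|f(Y+Y')-g(Y')|+\E|g(Y')-\nu(f)|\le2.
\end{equation}

Let $\gamma$ be the standard Gaussian measure. Fix $\Lambda\ge2$ and put $S=\{x:||x|^2-n|\le\Lambda\sqrt n\}$, so that $\gamma(S^c)\le2\Lambda^{-2}$ by Chebyshev's inequality. We claim that there are constants $C_\Lambda,n_\Lambda$, depending only on $\Lambda$, such that
\begin{equation}\label{dom}
\gamma\le C_\Lambda\nu\quad\text{on }S,\qquad n\ge n_\Lambda.
\end{equation}
Both measures are rotation invariant, so it suffices to compare the densities of $|x|^2$. Under $\gamma$ this density is at most $Cn^{-1/2}$. For $\nu$, write
\[
|Y+Y'|^2=|Y|^2+|Y'|^2+2|Y||Y'|\Theta.
\]
The variable $\Theta$ is independent of $|Y|$ and $|Y'|$, and its density is comparable to $\sqrt n(1-\theta^2)^{(n-3)/2}$. With probability at least $(1-1/e)^2$, both $|Y|^2$ and $|Y'|^2$ lie in $[\frac n2-1,\frac n2]$. On this event, and for large $n$, every value $w$ with $|w-n|\le\Lambda\sqrt n$ corresponds to some $|\theta|\le2\Lambda/\sqrt n$. The density of $|Y+Y'|^2$ at $w$ is therefore at least $ce^{-C\Lambda^2}n^{-1/2}$, which proves \eqref{dom}.

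Now let $h=f-\gamma(f)$ and $a=\nu(f)-\gamma(f)$. By Lemma \ref{heat}, $\|h\|_{L^2(\gamma)}\lesssim G$. The Cauchy--Schwarz inequality, \eqref{nuosc} and \eqref{dom} then give
\[
\int_{S^c}|h|\,d\gamma\le\frac{CG}\Lambda,\qquad\int_S|h-a|\,d\gamma\le2C_\Lambda.
\]
Since $\int h\,d\gamma=0$, we also have $|a|\gamma(S)\le2C_\Lambda+CG/\Lambda$. Adding the three estimates,
\[
\int|h|\,d\gamma\le4C_\Lambda+\frac{2CG}\Lambda.
\]
The numbers $\|f\|_*$ and $G$ are unchanged by translations and dilations, so this holds for every Gaussian measure in the definition of $G$. Choosing $\Lambda$ to be a large absolute constant gives $G\le8C_\Lambda$ for $n\ge n_\Lambda$. For the finitely many remaining dimensions we use $G\le C(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jn}]
Let $B$ have radius $R$, and let $\gamma$ have the same center and covariance $(R^2/n)I$. On $B$ the density of $\gamma$ is at least $(2\pi eR^2/n)^{-n/2}$, which is comparable to $n^{-1/2}|B|^{-1}$ by Stirling's formula. The two lemmas give
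\[
\fint_Be^{c|f-\gamma(f)|}\lesssim\sqrt n\int e^{c|f-\gamma(f)|}\,d\gamma\lesssim\sqrt n.
\]
By Jensen's inequality, $e^{c|f_B-\gamma(f)|}\lesssim\sqrt n$ as well. Multiplying the two bounds finishes the proof.
\end{proof}

\section{Boundedness of $M_K$ on $BMO(\rn)$}

In this section we prove the upper bound in \eqref{answer}.

\begin{theorem}\label{upper}
For every symmetric convex body $K\subset\rn$,
\[
\|M_K\|\lesssim\log\big(1+n+\log\kappa(K)\big).
\]
\end{theorem}

We will need the argument for shapes other than Euclidean balls. Fix a symmetric convex body $L$, call the sets $x+rL$ the $L$-balls, and suppose that for some $A\ge1$,
\begin{equation}\label{expA}
\fint_Be^{|f-f_B|}\le A\quad\text{for every $L$-ball }B.
\end{equation}
By Jensen's inequality, every average of translates of $f$ satisfies \eqref{expA} as well. Also $|f|$ satisfies it with $A^2$ in place of $A$, because $\big||f|-|f|_B\big|\le|f-f_B|+\log A$.

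The following lemma says that averages are stable under small changes of the set, even if the set is very thin. Its proof uses Jensen's inequality as in \cite[Lemma 3.2]{Sh}.

\begin{lemma}\label{stable}
Assume \eqref{expA} and let $D\ge3$. Let $E_1\subset E_2$ be measurable subsets of an $L$-ball $B$ with $|B|\le e^{D^2}|E_2|$ and $|E_2\setminus E_1|\le D^{-2}|E_2|$. Then
\[
|f_{E_1}-f_{E_2}|\lesssim1+\log A.
\]
\end{lemma}

\begin{proof}
For $E\subset B$ of positive measure, Jensen's inequality gives $|f_E-f_B|\le\log(A|B|/|E|)$. Put $S=E_2\setminus E_1$ and $\varepsilon=|S|/|E_2|$, which we may assume is positive. Then
\[
|f_{E_2}-f_{E_1}|=\varepsilon|f_S-f_{E_1}|\le\varepsilon\Big(2\log A+2D^2+\log\frac1{\varepsilon(1-\varepsilon)}\Big),
\]
and $\varepsilon\le D^{-2}$.
\end{proof}

\begin{proposition}\label{general}
Let $K$ be a convex body with $0\in K\subset L$ which contains a translate of $\kappa^{-1}L$. Suppose that $M_K$ is of weak type $(1,1)$ with constant $W\ge1$, and put $D=2+n+\log\kappa$. If $f$ satisfies \eqref{expA}, then either $M_Kf\equiv\infty$, or for every $L$-ball $B$ there is a number $c_B$ such that
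\[
\fint_Be^{\frac12|M_Kf-c_B|}\le(ADW)^C.
\]
\end{proposition}

\begin{proof}
We may assume $f\ge0$, and by translating and dilating, $B=L$. Write $f_r(x)=f_{x+rK}$. We have $|L|\le\kappa^n|K|\le e^{D^2}|K|$ and $1-(1+D^{-3})^{-n}\le D^{-2}$. So Lemma \ref{stable} shows that
\begin{equation}\label{nested}
|f_{y_1+r_1K}-f_{y_2+r_2K}|\lesssim1+\log A
\end{equation}
whenever $y_1+r_1K\subset y_2+r_2K$ and $r_2\le(1+D^{-3})r_1$. We divide the radii into three ranges.

(i) $r\ge\kappa D^3$. Choose $z$ with $z+\kappa^{-1}L\subset K$. For $x\in L$, convexity gives
\[
x+rK\subset-\kappa z+(r+\kappa)K,
\]
and the set on the right does not depend on $x$. By \eqref{nested}, the supremum of $f_r$ over this range stays within $C(1+\log A)$ of a constant $c_\infty\in[0,\infty]$ on $L$.

If $c_\infty=\infty$, then $\limsup_{r\to\infty}f_r=\infty$ on $L$, since $f_r(x)$ is continuous in $r$. The same comparison on larger $L$-balls then gives $M_Kf\equiv\infty$. So we assume $c_\infty<\infty$.

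(ii) $1/n\le r\le\kappa D^3$. Let $r_1,\dots,r_N$ be the numbers $n^{-1}(1+D^{-3})^i$, $i\ge0$, which lie in this range. Then
\[
N\lesssim D^3\log(n\kappa D^3)\lesssim D^4.
\]
The sets $x+rK$ increase with $r$. So by \eqref{nested}, the supremum over this range is within $C(1+\log A)$ of $\max_i g_i$, where $g_i=f_{r_i}$. Each $g_i$ is an average of translates of $f$. Hence, with $c_i=(g_i)_L$,
\[
\fint_Le^{|g_i-c_i|}\le A.
\]

(iii) $r\le1/n$. Let $g_0$ be the supremum over this range, and put $L'=(1+1/n)L$, $c_0=f_{L'}$ and $h=e^{|f-c_0|}\chi_{L'}$. Then $\|h\|_1\le A|L'|\le eA|L|$. For $x\in L$ the sets $x+rK$ lie in $L'$, so Jensen's inequality gives $e^{|g_0-c_0|}\le M_Kh$ on $L$. By Kolmogorov's inequality,
\[
\fint_Le^{\frac12|g_0-c_0|}\le\fint_L(M_Kh)^{1/2}\lesssim(AW)^{1/2}.
\]

Finally, let $c_B=\max\{c_0,c_1,\dots,c_N,c_\infty\}$. On $L$ we have
\[
|M_Kf-c_B|\le C(1+\log A)+\max_{0\le i\le N}|g_i-c_i|.
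\]
Exponentiate, bound the maximum of the exponentials by their sum, and use (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $L$ be the Euclidean unit ball, dilate $K$ so that its circumradius is one, and let $\|f\|_*\le1$. By Theorem \ref{jn}, $cf$ satisfies \eqref{expA} with $A=Cn$. Stein and Str\"omberg \cite{SS} proved that for every symmetric convex body one can take $W=Cn\log(2n)$. If $M_Kf\not\equiv\infty$, Proposition \ref{general} therefore gives, for every ball $B$, a number $c_B$ with
\[
\fint_Be^{c|M_Kf-c_B|}\le D^C,\qquad D=2+n+\log\kappa(K).
\]
By Jensen's inequality, $O(M_Kf,B)\le2\fint_B|M_Kf-c_B|\lesssim\log D$.
\end{proof}

\section{Growth of the norm with the dimension}

Our next theorem shows that the term $\log n$ is present for every body, whichever symmetric convex shape is used to define $BMO$.

\begin{theorem}\label{dimension}
For every symmetric convex body $K\subset\rn$ there is a bounded, compactly supported function $f$ with the following properties.
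\begin{enumerate}
\item For every convex body $E$, we have $\fint_Ee^{c|f-f_E|}\le2$.
\item For every symmetric convex body $L$, there is an $L$-ball $B$ with
\[
O(M_Kf,B)\ge c\log n-C.
\]
\end{enumerate}
\end{theorem}

We use two results from convex geometry. The first is the inequality of Carbery and Wright \cite[Theorem 2]{CW}, see also \cite{NSV}. Let $q\ne0$ be a polynomial of degree at most two, let $E$ be a convex body, and put $\|q\|_E=(\fint_Eq^2)^{1/2}$. Then
\begin{equation}\label{cw}
|\{x\in E:|q(x)|\le\tau\|q\|_E\}|\le C\tau^{1/2}|E|,\qquad\tau>0.
\end{equation}
The second is the thin shell estimate of Gu\'edon and Milman \cite{GM}. If $Y$ is uniformly distributed in a convex body, with mean zero and covariance $n^{-1}I$, then $\mathbb P(||Y|-1|\ge t)\le C\exp(-c\sqrt n\min\{t^3,t\})$ for $t>0$. Consequently
\begin{equation}\label{shell}
\E\big||Y|^2-1\big|\lesssim n^{-1/6}.
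\end{equation}

\begin{lemma}\label{straddle}
Let $q(x)=|x|^2-1$ and let $L$ be a symmetric convex body. There is an $L$-ball $B$ such that both of the sets
\[
B^+=\{x\in B:q(x)\ge cn^{-1/2}\},\qquad B^-=\{x\in B:-Cn^{-1/2}\le q(x)<0\}
\]
have measure at least $c|B|$.
\end{lemma}

\begin{proof}
Let $Z$ be uniformly distributed in $L$. After dilating $L$, the largest eigenvalue of the covariance of $Z$ is one, so $\E|Z|^2\le n$. Let $v$ be a corresponding unit eigenvector. For $0\le s\le(2n)^{-1/2}$ put $x_s=(1-s^2\E|Z|^2)^{1/2}v$. Then
\[
q(x_s+sZ)=2s\langle x_s,Z\rangle+s^2(|Z|^2-\E|Z|^2).
\]
Both terms have mean zero. They are orthogonal, since the first is odd in $Z$ and the second is even. So the $L^2$ norm of the sum is at least $2s|x_s|\ge\sqrt2\,s$. This norm is continuous in $s$ and vanishes at $s=0$. Hence for some $s$ the $L$-ball $B=x_s+sL$ satisfies
\[
q_B=0,\qquad\|q\|_B=n^{-1/2}.
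\]

By \eqref{cw}, $\fint_B|q|\gtrsim\|q\|_B$. Since $q_B=0$, both the positive and the negative part of $q$ have average at least $c\|q\|_B$. The Paley--Zygmund inequality shows that each of the conditions $q\ge c\|q\|_B$ and $q<0$ holds on a fixed proportion of $B$. By Chebyshev's inequality, $q<-C\|q\|_B$ holds on a proportion at most $C^{-2}$, and we take $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
The statement is invariant under linear changes of variables. So we may assume that a uniformly distributed point $Y$ of $K$ has covariance $n^{-1}I$. With $q(x)=|x|^2-1$, define
\[
f(x):=\min\Big\{\log n,\ \log^+\frac1{|q(x)|}\Big\}.
\]
Thus $f=\Psi(\log|q|)$ for a $1$-Lipschitz function $\Psi$. By \eqref{cw} and Chebyshev's inequality, for every convex body $E$ and every $\lambda>0$,
\begin{equation}\label{tail}
|\{x\in E:|f(x)-\Psi(\log\|q\|_E)|>\lambda\}|\le Ce^{-\lambda/2}|E|.
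\end{equation}
This proves the first property. For the second we use the identity
\begin{equation}\label{drift}
q(x+rY)=q(x)+r^2+2r\langle x,Y\rangle+r^2(|Y|^2-1),
\end{equation}
whose last two terms have mean zero. Let $B$ and $B^\pm$ be given by Lemma \ref{straddle}.

Suppose $x\in B^+$. For every $r>0$, \eqref{drift} gives $\|q\|_{x+rK}\ge q(x)+r^2\ge cn^{-1/2}$. Applying \eqref{tail} with $E=x+rK$, we obtain
\[
M_Kf(x)\le\tfrac12\log n+C,\qquad x\in B^+.
\]

Suppose $x\in B^-$, and choose $r$ with $r^2=-q(x)\lesssim n^{-1/2}$. The first two terms in \eqref{drift} cancel. Since $|x|<1$, \eqref{shell} gives
\[
\E|q(x+rY)|\lesssim rn^{-1/2}+r^2n^{-1/6}\lesssim n^{-2/3}.
\]
We have $f\ge-\log(|q|+1/n)$, so by Jensen's inequality
\[
M_Kf(x)\ge\tfrac23\log n-C,\qquad x\in B^-.
\]
The values of $M_Kf$ on $B^-$ thus exceed those on $B^+$ by $\frac16\log n-C$. Both sets occupy a fixed proportion of $B$, and the second property follows.
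\end{proof}

\begin{remark}\label{half}
If $f$ is the characteristic function of a half-space and $K$ is symmetric, then $M_Kf=(1+f)/2$ almost everywhere. So the norm of $M_K$ is at least $1/2$ for each of the seminorms in this paper. Together with Theorem \ref{dimension}, this gives a lower bound $c\log(1+n)$ in every dimension.
\end{remark}

One may prefer to measure oscillation on the same shape over which one averages. If the seminorm is taken in its exponential form,
\[
\|f\|_{\exp,K}:=\inf\Big\{\lambda>0:\ \fint_Be^{|f-f_B|/\lambda}\le2\ \text{ for all $K$-balls }B\Big\},
\]
then the answer is the same for all bodies.

\begin{corollary}\label{adapted}
For every symmetric convex body $K\subset\rn$, the norm of $M_K$ with respect to $\|\cdot\|_{\exp,K}$ is comparable to $\log(1+n)$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{dimension} with $L=K$ and Remark \ref{half}. For the upper bound, let $\|f\|_{\exp,K}<1$ and $g=M_Kf\not\equiv\infty$. Apply Proposition \ref{general} with $L=K$, $\kappa=1$, $A=2$ and $W=Cn\log(2n)$. By Jensen's inequality we may replace $c_B$ with $g_B$, which gives $\fint_Be^{|g-g_B|/2}\le(2+n)^C$. Raising the integrand to the power $c/\log(2+n)$ and using Jensen's inequality again gives $\|g\|_{\exp,K}\lesssim\log(2+n)$.
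\end{proof}

\begin{remark}
For the seminorm $\sup_QO(f,Q)$ taken over cubes, Theorem \ref{dimension} gives the lower bound $c\log n$. We do not prove a matching upper bound for that seminorm. By Proposition \ref{general} it would follow, for averages over cubes, from the analogue of Theorem \ref{jn}.
\end{remark}

\section{Eccentric bodies and moderated strong maximal operators}

We can now complete the answer to the first two questions.

\begin{theorem}\label{main}
For every $n\ge1$ and every symmetric convex body $K\subset\rn$,
\[
\|M_K\|\approx\log\big(1+n+\log\kappa(K)\big).
\]
The lower bound holds already for bounded functions.
\end{theorem}

It remains to produce the term $\log\log\kappa$. We do this with logarithmic ridges placed at different heights and at geometrically increasing distances. This arrangement comes from \cite{Sh}, and Dafni and Moonens \cite{DM} modified the example of \cite{Sh} to obtain their iterated logarithm for rectangles in the plane.

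For an integer $N\ge4$ and $1\le j\le N$, put $\ell_j=4^jN$ and $I_j=[\ell_j,2\ell_j]$. Define
\[
F_N(s,u):=\sum_{j=1}^N\min\Big\{\log^+\frac1{|u-j/N|},\ \log N,\ \operatorname{dist}(s,\R\setminus I_j)\Big\}.
\]

\begin{lemma}\label{ridges}
The function $F_N$ is bounded and nonnegative, and has the following properties.
\begin{enumerate}
\item It vanishes for $u\le-1$, and $\int F_N(s,u)\,du\le2$ for every $s$.
\item $F_N(s,u)\ge\log(N/2)$ when $|u-j/N|\le2/N$ and $1.2\ell_j-1\le s\le1.8\ell_j+1$.
\item $O(F_N,Q)\lesssim1$ for every square $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s$ at most one term of the sum is nonzero, which gives the first property. The second holds because $0.2\ell_j-1\ge\log N$.

If $Q$ has side at least one, then the average of $F_N$ over $Q$ is at most $2$ by the first property. A smaller square meets at most one strip $I_j\times\R$. On such a square, $F_N$ is the minimum of a truncated logarithm and a $1$-Lipschitz function, and both have mean oscillation at most $C$ there.
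\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\kappa=\kappa(K)$. By Theorems \ref{upper} and \ref{dimension} and Remark \ref{half}, it suffices to prove $\|M_K\|\gtrsim\log\log\kappa$ when $\kappa\ge9(n+1)^2$ and $\kappa$ exceeds a large absolute constant. In particular $n\ge2$.

Let $Y$ be uniformly distributed in $K$, and let $a^2$ and $b^2$ be the largest and smallest eigenvalues of its covariance. The inradius of $K$ is at least $b$. If $z\in K$, then $K$ contains $(z+nK)/(n+1)$, whose measure is at least $|K|/e$. By symmetry, half of the points $y$ of this set satisfy $\langle y,z\rangle\ge|z|^2/(n+1)$. Hence $|z|\le3(n+1)a$, and so
\[
\frac ab\ge\frac\kappa{3(n+1)}\ge\sqrt\kappa.
\]
Let $N$ be the largest integer with $2N^24^N\le a/b$. Then $N\gtrsim\log\kappa$. Let $s$ and $u$ be the coordinates of $x\in\rn$ along unit eigenvectors for $a^2$ and $b^2$, and put $f(x)=F_N(s,u)$.

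We use the following bounds for a log-concave density $p$ on $\R^2$ with mean zero and identity covariance:
\begin{equation}\label{density}
c_0\chi_{[-c_0,c_0]^2}(z)\le p(z)\le Ce^{-c|z|},
\end{equation}
where $c_0>0$ is absolute. The lower bound and the boundedness of $p$ are in \cite[Theorem 5.14]{LV}, and the decay follows from these by log-concavity. Marginals of convex bodies are log-concave, so \eqref{density} applies to them after normalization.

On a Euclidean ball of $\rn$, the pair $(s,u)$ has density $\rho^{-2}p((z-z_0)/\rho)$ for some $\rho>0$, $z_0\in\R^2$ and $p$ as in \eqref{density}. Let $Q$ be the square with center $z_0$ and side $\rho$. Summing over the squares $2^kQ$ and using the third property in Lemma \ref{ridges}, we find that $|f-(F_N)_Q|$ has average at most $C$ on the ball. Thus $\|f\|_*\lesssim1$.

Let $(aS,bU)$ be the two coordinates of $Y$, and let $p$ now be the density of $(S,U)$. Then
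\[
f_{x+rK}=\E F_N(s+raS,\,u+rbU).
\]

Suppose $|s|\le1$ and $0\le u\le1$. Choose $j$ with $|u-j/N|\le1/N$, and take $r=2\ell_j/(c_0a)$. The event $\{0.6c_0\le S\le0.9c_0,\ |U|\le c_0\}$ has probability at least $c$. On it we have
\[
1.2\ell_j\le raS\le1.8\ell_j,\qquad|rbU|\le2\ell_Nb/a\le1/N.
\]
The second property in Lemma \ref{ridges} gives $M_Kf(x)\gtrsim\log N$.

Suppose $u\le-2$. Only values $U\ge1/(rb)$ contribute to the average. Integrating first in $U$ and using the first property in Lemma \ref{ridges} and \eqref{density}, we get for every $r>0$
\[
f_{x+rK}\lesssim\frac1{rb}e^{-c/(rb)}\int_\R e^{-c|S|}\,dS\lesssim1.
\]

Finally, take the ball centered at the origin for which $\rho=3/c_0$. By \eqref{density}, each of the two regions just considered occupies a fixed proportion of it. Hence $\|M_Kf\|_*\ge c\log N-C\gtrsim\log\log\kappa$.
\end{proof}

Our last theorem answers the third question. We call $M_\varphi$ bounded on $BMO(\R^2)$ if, for every $f$ in this space, either $M_\varphi f=\infty$ almost everywhere or $\|M_\varphi f\|_*\lesssim\|f\|_*$.

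\begin{theorem}\label{moderated}
The operator $M_\varphi$ is bounded on $BMO(\R^2)$ if and only if
\begin{equation}\label{loglog}
\liminf_{t\to\infty}\frac{\varphi(t)}{\log\log t}>0.
\end{equation}
\end{theorem}

\begin{proof}
In the plane we may measure oscillation on squares.

Suppose first that $M_\varphi$ is bounded. For large $t$, let $N$ be the largest integer with $2N^24^N\le t$. Given $|s|\le1$ and $0\le u\le1$, choose $j$ with $|u-j/N|\le1/N$. The rectangle
\[
R=[-1,2\ell_j]\times[u-1/N,u+1/N]
\]
contains $(s,u)$ and has $\sigma(R)\le t$. So Lemma \ref{ridges} gives $M_\varphi F_N(s,u)\gtrsim(\log N)/\varphi(t)$. If $u\le-2$, then a rectangle containing $(s,u)$ on which $F_N$ does not vanish has height at least one. Hence $M_\varphi F_N(s,u)\le2$. Considering the oscillation on $[-3,3]^2$, we obtain $\log N\lesssim\varphi(t)$, which is \eqref{loglog}.

Conversely, assume \eqref{loglog}. By the classical John--Nirenberg inequality, it suffices to consider $f\ge0$ satisfying \eqref{expA} with $L=[-1,1]^2$ and $A=2$. We have
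\[
M_\varphi f=\sup_R\frac{M_Rf}{\varphi(\sigma(R))},
\]
where $R$ runs over the rectangles of width one containing the origin.

Suppose the height of $R$ lies in $[2^k,2^{k+1})$, $k\in\mathbb Z$, and put $D_k=10+|k|$. Move the vertical sides of $R$ outward to multiples of $D_k^{-3}$, and the horizontal sides outward to multiples of $2^kD_k^{-3}$. This gives a rectangle $R^*\supset R$ belonging to a family $\mathcal R_k$ of at most $CD_k^{12}$ rectangles. We have $|R^*\setminus R|\le4D_k^{-3}|R^*|$ and $\sigma(R^*)\le2^{|k|+2}$. Lemma \ref{stable}, applied to $x+rR\subset x+rR^*$, therefore gives $|M_Rf-M_{R^*}f|\lesssim1$.

For $P\in\mathcal R_k$, let $w_{k,P}$ be the supremum of $1/\varphi(\sigma(R))$ over the rectangles $R$ of this range of heights with $R^*=P$. Since $\sigma(R)\ge2^{|k|-1}$, \eqref{loglog} gives $w_{k,P}\lesssim1/\log D_k$. Moreover, $M_\varphi f$ differs by at most $C$ from
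\[
g:=\sup_{k\in\mathbb Z}\ \max_{P\in\mathcal R_k}w_{k,P}\,M_Pf.
\]
We may assume that no $M_Pf$ is identically infinite.

Fix a square $Q$. Proposition \ref{general} applies to a dilate of each $P\in\mathcal R_k$, with $\kappa\lesssim2^{|k|}$, and with $W\lesssim1$ by Vitali's covering lemma. It gives numbers $c_P$ such that
\[
\fint_Qe^{\frac12|M_Pf-c_P|}\le D_k^C.
\]
Put $Z=\sup_{k,P}w_{k,P}|M_Pf-c_P|$. By Chebyshev's inequality, there are constants $c',C'>0$ depending only on $\varphi$ such that
\[
\frac{|\{x\in Q:Z(x)>\lambda\}|}{|Q|}\le\sum_{k\in\mathbb Z}D_k^{C-c'\lambda}\lesssim e^{-c'\lambda},\qquad\lambda\ge C'.
\]
Thus $\fint_QZ\lesssim1$.

Let $m=\sup_{k,P}w_{k,P}c_P$. If $m=\infty$, then $g=\infty$ almost everywhere on $Q$. Otherwise $|g-m|\le Z$, and so $O(M_\varphi f,Q)\lesssim1$. Any two squares lie in a third, so the same alternative holds for all squares.
\end{proof}

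\end{document}
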